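\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[One-pass sorting and recursive estimation]
{One-pass sorting and recursive estimation of all order statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a random stream can be sorted in one pass, with polylogarithmic memory, up to an error which is negligible compared with the sampling error. A deterministic algorithm holding $O(\veps^{-4}\log^8 n)$ words reads $n$ independent observations and, with high probability, writes out a nondecreasing list whose $k$th term has rank $k+O(\veps\sqrt{\min(k,n-k)}+\log n)$, for all $k$ at once. A matching lower bound shows that the exponent $4$ is optimal. As a consequence, the whole empirical process can be reproduced recursively, with no assumption on the distribution. We deduce the quadratic strong law, the law of the iterated logarithm and the asymptotic normality of recursive estimators of general spectral and distortion risk measures, with the variance of the batch estimator. In contrast, we show that some coherent risk measures require polynomial memory.
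\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A quantile can be estimated by sorting the sample, or by a recursion which sees each observation once and then forgets it \cite{RM}. Sorting needs the whole sample in memory, but it serves a vast family of statistics. A recursion needs almost no memory, but it is tailored to one target, which is usually described by finitely many estimating equations.

Let $X$ be a real random variable with distribution function $F$. For a weight function $J$ on $(0,1)$, consider
\begin{equation}
\label{DEFRHO}
\rho_J(F)=\int_0^1 J(u)F^{-1}(u)\,du .
\end{equation}
The choice $J(u)=\rI_{\{u>\alpha\}}/(1-\alpha)$ gives the superquantile $\vartheta_\alpha$. Bercu, Costa and Gadat \cite{BCG} showed that a two-time-scale recursion estimates $\vartheta_\alpha$ with the same asymptotic variance as the sorted sample, and they found its exact almost sure rates. An arbitrary probability density $J$ gives a distortion risk measure, which is called spectral when $J$ is nondecreasing. Such a measure involves a continuum of quantiles, as do most rank statistics and goodness-of-fit statistics.

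Is the success of recursive estimation a feature of a few special functionals, or a property of order statistics in general? We show that it is a general property. A recursive algorithm cannot store the sorted sample, but it can \emph{write it out}, from the smallest value to the largest, with an error of smaller order than the statistical fluctuations. Any procedure which scans a sorted list can then be run on this output.

Section \ref{S-O} reviews earlier work and Section \ref{S-MR} states our results. The algorithm is described in Section \ref{S-A} and analyzed in Section \ref{S-PS}. The limit theorems are proved in Section \ref{S-PL} and the lower bounds in Section \ref{S-LB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview of existing literature}
\label{S-O}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When $X$ has a smooth positive density, the averaged Robbins--Monro algorithm \cite{PJ} estimates the quantile $\theta_\alpha=F^{-1}(\alpha)$ efficiently. Bardou, Frikha and Pag\`es \cite{BFP} treated the superquantile, for which the efficient variance is
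\begin{equation}
\label{DEFTAU}
\tau_\alpha^2=\frac{1}{(1-\alpha)^2}\operatorname{Var}\bigl((X-\theta_\alpha)_+\bigr).
\end{equation}
The quadratic strong law (QSL) and the law of the iterated logarithm (LIL) are due to \cite{BCG}, and non-asymptotic bounds to Costa and Gadat \cite{CG}. Less is known for a general weight $J$. Jiang, Heidergott, Hu and Peng \cite{JHHP} track a grid of quantiles. Cao, Hu and Hu \cite{CHH} handle piecewise polynomial distortions at rates arbitrarily close to $n^{-1/2}$, and other distortions by polynomial approximation.

In computer science, Munro and Paterson \cite{MP} initiated the study of selection and sorting with limited storage. Greenwald and Khanna \cite{GK} summarize any stream in $O((n/D)\log n)$ words in such a way that all ranks can be recovered within $D$. Statistical equivalence with the sorted sample requires $D=o(\sqrt n)$, so that such a summary holds more than $\sqrt n$ words.

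Randomness of the stream helps when \emph{one} order statistic is wanted. Guha and McGregor \cite{GM} find rank $k$ within $O(\sqrt k\log^2 n)$ using $O(1)$ words. Qiao and Zhang \cite{QZ} obtain an expected error $O(\sqrt k)$ using $O(\log k)$ words. For the median, McGregor and Valiant \cite{MV} reach the error $n^{1/3+o(1)}$ using $O(1)$ words. Chien, Ligett and McGregor \cite{CLM} study the number of samples needed to approximate robust statistics in small space. Lebeda and T\v{e}tek \cite{LT} test whether a stream follows a \emph{known} distribution, in Kolmogorov distance, with polylogarithmic space and a sample size of optimal order.

We borrow two ideas from these works. From \cite{LT} comes the observation that small intervals can be examined in turn, each on a short stretch of the stream. From \cite{GM,MV,QZ} comes the use of later observations to refine a rank located by earlier ones. To our knowledge, it was not known that all the quantiles of an unknown distribution can be produced in polylogarithmic memory with rank error $o(\sqrt n)$.

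%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{S-MR}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A one-pass algorithm reads real numbers $x_1,x_2,\ldots$ once, in this order. At any time it may append values to an output list, which it can neither read nor alter. Its memory is counted in words, and a word holds one observation or one integer of $O(\log n)$ bits. The letters $c$ and $C$ denote positive constants which may change from line to line.

A \emph{window} is a set $W$ of consecutive indices. For an interval $I$, possibly unbounded, let $N_W(I)$ be the number of $i\in W$ such that $x_i\in I$. When $W=\{1,\ldots,n\}$ we write $N(I)$, and we put
$$
N(x)=N\bigl((-\infty,x]\bigr),\qquad \kappa(x)=\min\bigl(N(x),n-N(x)\bigr).
$$
The sequence $x_1,\ldots,x_n$ is \emph{$\Lambda$-regular for a probability measure $P$} if, for every window $W$ and every interval $I$,
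\begin{equation}
\label{REG}
\Bigl|\sqrt{N_W(I)}-\sqrt{|W|P(I)}\Bigr|\leq\sqrt\Lambda .
\end{equation}
It is \emph{$\Lambda$-regular} if this holds with $P(I)=N(I)/n$. Ties are allowed. By Lemma \ref{L-REG} below, an i.i.d.\ sample from any distribution, or a uniform random permutation of any list, is $(80\log n)$-regular with probability at least $1-n^{-2}$.

\begin{thm}
\label{T-SORT}
There is an absolute constant $C$ with the following property. Let $n\geq2$, let $\Lambda\geq\log_2n$ be an integer and let $0<\veps\leq1$. There is a deterministic one-pass algorithm, which holds at most $C\veps^{-4}\Lambda^8$ words and only compares observations, that writes on every $\Lambda$-regular input a list $y_1\leq\cdots\leq y_n$ of observed values such that
\begin{equation}
\label{SORT}
\bigl|\wh N(x)-N(x)\bigr|\leq\veps\sqrt{\kappa(x)}+C\Lambda
\qquad\text{for all }x\in\dR,
\end{equation}
where $\wh N(x)$ is the number of $k$ such that $y_k\leq x$.
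\end{thm}

For distinct observations, \eqref{SORT} applied at $y_k$ and just below $y_k$ shows that $y_k$ has rank $k+O(\veps\sqrt{\min(k,n-k)}+\Lambda)$.

The factor $\veps^{-4}$ cannot be improved, even within a much larger class of procedures. An \emph{$S$-bit algorithm} has a state $Z_t\in\{0,1\}^S$. Both $Z_t$ and the block of values written at time $t$ are arbitrary measurable functions of $(t,Z_{t-1},X_t,\Xi)$, where the random seed $\Xi$ is independent of the data and is not charged to the memory.

\begin{thm}
\label{T-LB}
There is an absolute constant $C$ with the following property. Let $C/\sqrt n\leq\veps\leq1/C$. Suppose that, for every density on $[0,1]$ with values in $[1/2,3/2]$, an $S$-bit algorithm fed with $n$ i.i.d.\ observations writes, with probability at least $9/10$, a nondecreasing list of length $n$ such that $\sup_x|\wh N(x)-N(x)|\leq\veps\sqrt n$. Then
\begin{equation}
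\label{LB}
S\geq\frac1C\min\Bigl(\frac1{\veps^4},\frac{\sqrt n}{\veps}\Bigr).
\end{equation}
\end{thm}

\begin{rem}
The bound \eqref{LB} is attained, up to a power of $\log n$, in its whole range. Indeed, for these densities, rounding the data to multiples of $n^{-4}$ changes $N$ by at most one with probability $1-O(n^{-2})$, so that a word is $O(\log n)$ bits. One then uses Theorem \ref{T-SORT} if $\veps\geq n^{-1/6}$, and the summary of \cite{GK} otherwise. Hence the optimal rank error of one-pass sorting with $S\leq n$ bits is $\min(\sqrt n\,S^{-1/4},n/S)$ up to logarithmic factors, as soon as $S$ exceeds a power of $\log n$.
\end{rem}

We next turn to an unending stream $(X_n)$ with marginal distribution function $F$, under one of two assumptions.

\smallskip
\noindent$(\mathcal A_1)$ The sequence $(X_n)$ is i.i.d. In this case, $\Lambda_n=\lceil80\log n\rceil$.

\noindent$(\mathcal A_2)$ The sequence $(X_n)$ is stationary and its $\beta$-mixing coefficients decrease geometrically. In this case, $\Lambda_n=\lceil\log^3n\rceil$.

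\smallskip
\noindent Let $F_n$ be the empirical distribution function of $X_1,\ldots,X_n$, and let $h=\min(F,1-F)$.

\begin{thm}
\label{T-EP}
Assume $(\mathcal A_1)$ or $(\mathcal A_2)$, with $F$ arbitrary. There is a deterministic one-pass algorithm, holding $O(\Lambda_n^8\log n)$ words at time $n$, which writes a succession of nondecreasing lists of observed values, at most two at a time. To each $n$ is attached a list completed by time $n$, whose empirical distribution function $\wh F_n$ satisfies, almost surely for $n$ large enough,
\begin{equation}
\label{EP}
\bigl|\wh F_n(x)-F_n(x)\bigr|\leq\frac{C}{(\log n)^{1/4}}\sqrt{\frac{h(x)}n}+\frac{C\Lambda_n}n
\qquad\text{for all }x\in\dR .
\end{equation}
In particular,
\begin{equation}
\label{EPSUP}
\lim_{n\to\infty}\sqrt n\,\bigl\|\wh F_n-F_n\bigr\|_\infty=0\qquad\text{a.s.}
\end{equation}
\end{thm}

\begin{rem}
\label{R-TRANSFER}
Under $(\mathcal A_1)$, convergence \eqref{EPSUP} transfers Donsker's theorem and the functional LIL from $F_n$ to $\wh F_n$. By the delta method \cite[Theorem 20.8]{vdV}, it also gives
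$$
T(\wh F_n)-T(F_n)=o_{\dP}(n^{-1/2})
$$
for every functional $T$ which is Hadamard differentiable at $F$ for the uniform norm. If $T$ can be evaluated by scanning a sorted list with a few registers, then $T(\wh F_n)$ is a recursive estimator using $O(\log^9n)$ words. Quantiles, trimmed means and Winsorized means are of this kind. The Kolmogorov--Smirnov and Cram\'er--von Mises distances to a given law are also computed by a scan. Being Lipschitz for the uniform norm, they keep their limit laws under the null hypothesis and under alternatives. Finally, \eqref{EP} shows that the tail empirical process built on the $k_n$ most extreme observations is reproduced as soon as $k_n/\Lambda_n^2\to\infty$.
\end{rem}

For the risk measures \eqref{DEFRHO}, we need two further assumptions. Neither requires a density.

\smallskip
\noindent$(\mathcal A_3)$ For some $0\leq\lambda<1/2$ and $p>2/(1-2\lambda)$, we have $|J(u)|\leq C(u(1-u))^{-\lambda}$ and $\dE[|X|^p]<\infty$.

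\noindent$(\mathcal A_4)$ The function $J$ is continuous at $F(x)$ for Lebesgue almost every $x$ such that $h(x)>0$.

\smallskip
\noindent Let $g(u)=\int_0^uJ(v)\,dv$. If $y_1,\ldots,y_w$ is the list attached to $n$, whose length is known in advance, then
$$
\wh\rho_n=\rho_J(\wh F_n)=\sum_{k=1}^w\Bigl(g\Bigl(\frac kw\Bigr)-g\Bigl(\frac{k-1}w\Bigr)\Bigr)y_k
$$
is accumulated in one real register while the list is written. Denote
$$
\psi(y)=\int_{\{h>0\}}J(F(x))\bigl(F(x)-\rI_{\{y\leq x\}}\bigr)\,dx,\qquad\sigma^2=\dE[\psi^2(X)].
$$

\begin{thm}
\label{T-RISK}
Assume $(\mathcal A_1)$ and $(\mathcal A_3)$. Then
\begin{equation}
\label{EQUIV}
\lim_{n\to\infty}\sqrt n\,\bigl(\wh\rho_n-\rho_J(F_n)\bigr)=0\qquad\text{a.s.}
\end{equation}
If $(\mathcal A_4)$ also holds, then $(\wh\rho_n)$ satisfies the QSL
\begin{equation}
\label{QSL}
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\bigl(\wh\rho_k-\rho_J(F)\bigr)^2=\sigma^2\qquad\text{a.s.},
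\end{equation}
the LIL, for either choice of sign,
\begin{equation}
\label{LIL}
\limsup_{n\to\infty}\ \pm\Bigl(\frac n{2\log\log n}\Bigr)^{1/2}\bigl(\wh\rho_n-\rho_J(F)\bigr)=\sigma\qquad\text{a.s.},
\end{equation}
and the asymptotic normality
\begin{equation}
\label{CLT}
\sqrt n\,\bigl(\wh\rho_n-\rho_J(F)\bigr)\overset{\mathcal L}{\longrightarrow}\mathcal N(0,\sigma^2).
\end{equation}
\end{thm}

\begin{rem}
For the superquantile, $(\mathcal A_3)$ is a moment of order $>2$, $(\mathcal A_4)$ is the uniqueness of the quantile, and $\sigma^2=\tau_\alpha^2$. This is the best constant obtained in \cite{BCG}. For that one functional, the two-register recursion of \cite{BCG} is of course far cheaper than our algorithm. We have not optimized the constants or the powers of $\log n$, and our memory bounds are useful only for very large samples.
\end{rem}

Kusuoka \cite{Kusuoka} represented law-invariant coherent risk measures as suprema of mixtures of superquantiles. One might therefore expect Theorem \ref{T-RISK} to extend to all of them. Our last result shows that it does not.

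\begin{thm}
\label{T-COH}
There exist $c>0$ and a law-invariant coherent risk measure $\rho$, with $|\rho(X)-\rho(Y)|\leq2\dE[|X-Y|]$, such that the following holds for all $S$ large enough and all $n\leq2^S$. For every $S$-bit algorithm which writes an estimate $\wh\rho$ at time $n$, there is a distribution $F$ on $[0,1]$ for which, with i.i.d.\ observations,
$$
\dP\Bigl(|\wh\rho-\rho(F)|>\frac c{(S\log S)^2}\Bigr)>\frac13 .
$$
In particular, estimating $\rho$ at the rate $n^{-1/2}$, uniformly over the distributions on $[0,1]$, requires a number of bits of order at least $n^{1/4}/\log n$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Our two-stage approach}
\label{S-A}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Measuring a probability $q$ within an absolute error $\delta$ takes about $q/\delta^2$ observations. The cells of a partition can therefore be measured one after the other in total time $1/\delta^2$, and $B$ at a time in total time $1/(B\delta^2)$. In order to reproduce $F_n$ within $\delta=\veps/\sqrt n$, the median must not be written before the last $\veps^2n$ observations or so. Fitting the measurements into that period forces $B\approx\veps^{-4}$.

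Accordingly, a long first stage maintains exact counts on a coarse grid. A short second stage sweeps the real line from left to right. It refines the grid just ahead of the output and discards what lies behind. We fix $n,\Lambda,\veps$ as in Theorem \ref{T-SORT}, and set
\begin{equation}
\label{PARAM}
B=\Bigl\lceil\frac{81\Lambda^7}{\veps^4}\Bigr\rceil,\qquad
\phi=\frac{\veps^2}{16\Lambda^3},\qquad
m=\Bigl\lfloor\frac{\veps^2n}{2\Lambda}\Bigr\rfloor,\qquad n_0=n-m\geq\frac n2 .
\end{equation}
If $n\leq8B$, the sample is sorted in memory. From now on, $n>8B$.

A \emph{grid} on $[a,b)$ is a finite set $Q\subset[a,b)$ containing $a$. Each $p\in Q$ carries an integer label $r(p)$, which is meant to approximate $N(p)$. We allow $a=-\infty$, with $r(a)=N(a)=\kappa(a)=0$. For $x\in[a,b)$, let $Q(x)$ be the largest point of $Q$ not exceeding $x$.

\medskip
\noindent\textbf{The first stage.}
For $t\leq n_0$, we store $x_t$ if it is a \emph{lower record}, meaning that fewer than $B$ earlier observations are $\leq x_t$. We also store it if it is an \emph{upper record}, meaning that fewer than $B$ earlier observations are $\geq x_t$.

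For each stored value $p$, a counter holds the number of observations $\leq p$ seen so far. This counter can be initialized exactly. Indeed, if $x_t$ is a lower record, then so is every earlier observation $\leq x_t$, and all of them are in memory. Upper records are handled symmetrically. At time $n_0$, the stored values together with $-\infty$ form a grid $Q_0$, with labels
$$
r_0(p)=\Bigl\lfloor\frac n{n_0}N_{[1,n_0]}\bigl((-\infty,p]\bigr)\Bigr\rfloor .
$$

Let $\ell\geq2$ be the largest integer such that $2^\ell B\leq n_0$. For $1\leq i\leq\ell$, let $c_i$ and $c_i'$ be the $B$th smallest and the $B$th largest of the first $2^iB$ observations. These values are read from the memory at time $2^iB$, since the $B$ smallest and the $B$ largest observations so far, with ties resolved in favor of earlier ones, are records. The points
$$
-\infty=c_{\ell+1}<c_\ell\leq\cdots\leq c_1\leq c_1'\leq\cdots\leq c_\ell'<c'_{\ell+1}=+\infty
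$$
cut the line into \emph{bands}. We give the \emph{size} $\nu=4n2^{-i}$ to the bands $[c_{i+1},c_i)$ and $[c_i',c'_{i+1})$, and the size $\nu=n$ to $[c_1,c_1')$. Empty bands are ignored.

\medskip
\noindent\textbf{The second stage.}
The bands are treated from left to right, using the observations after time $n_0$. For a band of size $\nu$, let $d$ be the smallest nonnegative integer such that $4^{d+1}>\phi\nu/B$, and put
$$
u_j=\bigl\lceil2^jBn/\nu\bigr\rceil,\qquad v_j=\bigl\lceil2^{-j}\phi n\bigr\rceil .
$$
We call the following procedure at depth $j=0$, on the band and the part of $Q_0$ that it contains.

\smallskip
\noindent\textsc{Scan}$(j,[a,b),Q)$, where $Q$ is a grid on $[a,b)$ with labels $r$.
\begin{enumerate}
\item If $j=d$, emit the pairs $(p,r(p))$, $p\in Q$, in increasing order of $p$, and return.
\item Read the window $U$ of the next $u_j$ observations and retain those lying in $(a,b)$. Let $Q'$ consist of $a$ and the retained values.
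\item Read the window $V$ of the next $v_j$ observations. Give each $q\in Q'$ the label
\begin{equation}
\label{UPDATE}
r'(q)=r(p)+\Bigl\lfloor\frac n{v_j}N_V\bigl((p,q]\bigr)\Bigr\rfloor,\qquad\text{where }p=Q(q).
\end{equation}
\item If nothing was retained, call \textsc{Scan}$(j+1,[a,b),Q')$. Otherwise, choose a retained value $z$ such that at most half of the retained observations are $<z$ and at most half are $>z$. Call \textsc{Scan} at depth $j+1$, first on $[a,z)$ and then on $[z,b)$, with the corresponding parts of $Q'$.
\end{enumerate}

\medskip
\noindent\textbf{The output.}
When a pair $(p,r)$ is emitted, copies of $p$ are appended to the list until its length is at least $\min(r,n)$. At the end, the list is completed to length $n$ with copies of the last emitted point. The emitted points increase, so the list is nondecreasing.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
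\section{Proofs of the sorting results}
\label{S-PS}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Regular sequences.}
Probability enters the analysis of the algorithm only through the next lemma. As \eqref{REG} is uniform in $W$ and $I$, it applies to intervals chosen from the data.

\begin{lem}
\label{L-REG}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] If a sequence is $\Lambda$-regular for some $P$, then each of its blocks of consecutive terms is $4\Lambda$-regular.
\item[(ii)] An i.i.d.\ sample of size $n$ from $P$, or a uniform permutation of $n$ numbers with empirical measure $P$, is $(20\log n)$-regular for $P$ with probability at least $1-n^{-2}$.
\item[(iii)] Under $(\mathcal A_2)$, the sequence $X_1,\ldots,X_n$ is $(C\log^2n)$-regular for its marginal law with probability at least $1-Cn^{-2}\log n$, where $C$ depends on the mixing rate.
\end{enumerate}
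\end{lem}

\begin{proof}
(i) Let the block have length $w$ and empirical measure $P'$. Applying \eqref{REG} to the whole block gives $|\sqrt{P'(I)}-\sqrt{P(I)}|\leq\sqrt{\Lambda/w}$. Its windows have length at most $w$, so the triangle inequality concludes.

(ii) A binomial or hypergeometric variable $Z$ with mean $\mu$ satisfies the Chernoff bounds with exponent $z\log(z/\mu)-z+\mu$, see \cite[Theorems 1 and 4]{Hoeffding}. This exponent is at least $(\sqrt z-\sqrt\mu)^2$, whence
$$
\dP\bigl(|\sqrt Z-\sqrt\mu|\geq\sqrt{7\log n}\bigr)\leq2n^{-7}.
$$
For a permutation, there are at most $n^2$ windows and $n^2$ relevant intervals, and a union bound suffices. In the i.i.d.\ case, the quantile transform reduces the claim to the uniform law, because the preimage of an interval under a monotone map is an interval. We take a union bound over the windows and over the at most $n^2$ intervals whose endpoints are multiples of $1/n$. Any other interval lies between two of these, the inner one possibly empty, whose lengths differ from its own by at most $2/n$. This adds at most $\sqrt2$ to the left side of \eqref{REG}, and $(\sqrt{7\log n}+\sqrt2)^2\leq20\log n$.

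(iii) Choose $q=O(\log n)$ such that $n\beta(q)\leq n^{-2}$, and split the indices into residue classes modulo $q$. By the definition of $\beta(q)$ and induction, the law of a class with $n'$ terms is within total variation $n'\beta(q)$ of the product law. By (ii), all the classes are $(20\log n)$-regular for the marginal law, except with probability $(q+1)n^{-2}$. The triangle inequality in Euclidean $\dR^q$ then gives \eqref{REG} with $\Lambda=20q\log n$.
\end{proof}

In the rest of this section, the input is $\Lambda$-regular. For a window $W$ of length $w\geq1$, we shall repeatedly use two consequences of \eqref{REG}:
\begin{gather}
N_W(I)=0\quad\Longrightarrow\quad N(I)\leq\frac{\Lambda n}w,\label{R1}\\
\Bigl|\frac nwN_W(I)-N(I)\Bigr|\leq2\sqrt{\frac{\Lambda nN(I)}w}+\frac{\Lambda n}w.\label{R2}
\end{gather}

\subsection{The first stage.}

\begin{lem}
\label{L-FIRST}
At most $9B\Lambda$ observations are stored. Moreover, for all $p\in Q_0$ and $x\in\dR$,
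\begin{align}
|r_0(p)-N(p)|&\leq3\veps\sqrt{\kappa(p)}+3\Lambda,\label{LABEL0}\\
N(x)-N(Q_0(x))&\leq\max\bigl(2\Lambda,\,16\Lambda\kappa(x)/B\bigr).\label{MESH0}
\end{align}
\end{lem}

\begin{proof}
Let $t=2^iB<n_0$ with $i\geq0$, and let $z$ be the $B$th smallest of the first $t$ observations. Every later lower record lies in $I=(-\infty,z)$, and $N_{[1,t]}(I)<B$. Two applications of \eqref{REG} show that the window $(t,\min(2t,n_0)]$ has at most $(\sqrt B+2\sqrt\Lambda)^2\leq4B$ observations in $I$. The same bound holds for upper records. There are at most $\Lambda$ values of $i$, which proves the first claim.

For \eqref{LABEL0}, we may assume that $m\geq1$. With $W=(n_0,n]$ and $I=(-\infty,p]$,
$$
\frac n{n_0}N_{[1,n_0]}(I)-N(I)=\frac n{n_0}\Bigl(\frac mnN(I)-N_W(I)\Bigr).
$$
The right side only changes sign when $I$ is replaced by its complement. By \eqref{R2}, its absolute value is thus at most $4\sqrt{\Lambda m\kappa(p)/n}+2\Lambda$. Since $\Lambda m/n\leq\veps^2/2$ and rounding costs at most one, \eqref{LABEL0} follows.

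For \eqref{MESH0}, let $p=Q_0(x)$ and assume that $\gamma=N((p,x])$ is positive. Let $H$ be whichever of $(-\infty,x]$ and $(p,\infty)$ has the smaller count, so that $0<N(H)\leq\kappa(x)+\gamma$. Set
$$
t=\min\Bigl(n_0,\Bigl\lfloor\frac{Bn}{4N(H)}\Bigr\rfloor\Bigr).
$$
By \eqref{REG}, $N_{[1,t]}(H)\leq(\sqrt B/2+\sqrt\Lambda)^2\leq B$. Hence every observation in $H$ up to time $t$ is a record. The interval $(p,x]\subset H$ contains no stored value, so $N_{[1,t]}((p,x])=0$, and \eqref{R1} yields
$$
\gamma\leq\frac{\Lambda n}t\leq\max\Bigl(2\Lambda,\frac{8\Lambda(\kappa(x)+\gamma)}B\Bigr).
$$
As $8\Lambda/B\leq1/2$, this gives \eqref{MESH0}.
\end{proof}

\begin{lem}
\label{L-BANDS}
A band $[a,b)$ of size $\nu$ satisfies $4B\leq\nu\leq2n$, $N((a,b))\leq\nu$ and $\kappa\leq\nu$ on $[a,b)$. If it is bounded, then $\kappa\geq\nu/32$ on $[a,b)$. If it is unbounded, then $\nu<16B$ and $d=0$.
\end{lem}

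\begin{proof}
Among the first $2^iB$ observations, at most $B$ are $<c_i$ and at least $B$ are $\leq c_i$. Since $\sqrt\Lambda\leq\sqrt B/2$, we get from \eqref{REG} that
$$
N\bigl((-\infty,c_i)\bigr)\leq4n2^{-i},\qquad N\bigl((-\infty,c_i]\bigr)\geq n2^{-i}/4 .
$$
The same bounds hold for $(c_i',\infty)$ and $[c_i',\infty)$ respectively. The upper bounds give $N((a,b))\leq\nu$ and $\kappa\leq\nu$, which are trivial for the central band.

If $c_{i+1}\leq x<c_i$ with $i<\ell$, the lower bounds give $N(x)\geq\nu/32$ and $n-N(x)\geq N([c_1',\infty))\geq n/8\geq\nu/32$. The upper bands are treated in the same way, and $\kappa\geq n/8$ on the central band. The remaining claims follow from $n/4<2^\ell B\leq n$ and $16\phi\leq1$.
\end{proof}

\subsection{The second stage.}

\begin{lem}
\label{L-TIME}
The second stage reads at most $m$ observations.
\end{lem}

\begin{proof}
If $d\geq1$, then $4^d\leq\phi\nu/B\leq n$, so $d\leq\Lambda$. For $j<d$, we have
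\begin{equation}
\label{DEPTH}
2^j\leq\sqrt{\phi\nu/B}.
\end{equation}
Hence $1\leq2^jBn/\nu\leq2^{-j}\phi n$ and $u_j\leq v_j\leq2^{1-j}\phi n$. A band has at most $2^j$ calls at depth $j$, which together read at most $4\phi n$ observations. There are at most $2\Lambda$ bounded bands, and the unbounded ones read nothing. The total is an integer not exceeding $8\Lambda^2\phi n=\veps^2n/(2\Lambda)$.
\end{proof}

The next lemma is the heart of the argument. At each new depth the windows $V$ are half as long, but the cells they measure are half as large. Therefore every depth contributes the same error. For a band of size $\nu$, denote
\begin{equation}
\label{DEFDELTA}
\nu_j=\Bigl(1+\frac1\Lambda\Bigr)^j\frac\nu{2^j},\qquad
\gamma_j=\frac{16\Lambda\nu}{2^jB},\qquad
\Delta=\Lambda\sqrt{\frac\nu{B\phi}}\leq\frac{\veps\sqrt\nu}{2\Lambda}.
\end{equation}

\begin{lem}
\label{L-SCAN}
Every call \textsc{Scan}$(j,[a,b),Q)$ in a band of size $\nu$ satisfies
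\begin{align}
N\bigl((a,b)\bigr)&\leq\nu_j,\label{I1}\\
N(x)-N(Q(x))&\leq\gamma_j&&\text{for all }x\in[a,b),\label{I2}\\
|r(p)-N(p)|&\leq3\veps\sqrt\nu+3\Lambda+j(9\Delta+1)&&\text{for all }p\in Q.\label{I3}
\end{align}
In addition, it retains at most $9B$ observations.
\end{lem}

\begin{proof}
At depth zero, the three bounds follow from Lemmas \ref{L-FIRST} and \ref{L-BANDS}, since $\gamma_0\geq2\Lambda$. Suppose that they hold for a call at depth $j<d$, and put $\mu=u_j\nu_j/n$. As $j\leq\Lambda$ and $\nu\leq2n$, we have $B\leq\mu\leq3B+6$. By \eqref{REG} and \eqref{I1}, the number of retained observations is at most $(\sqrt\mu+\sqrt\Lambda)^2\leq9B$.

Let $I$ be the interior of the interval of one of the calls made in step 4. It contains at most half of the retained observations. Using \eqref{REG} again, together with $\mu\geq81\Lambda^3$, we find
$$
\sqrt{\frac{u_jN(I)}n}\leq\frac{\sqrt\mu+\sqrt\Lambda}{\sqrt2}+\sqrt\Lambda\leq\sqrt{\frac\mu2}\Bigl(1+\frac1{3\Lambda}\Bigr).
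$$
Squaring gives $N(I)\leq\nu_{j+1}$, which is \eqref{I1} at depth $j+1$.

For $x\in[a,b)$, the interval $(Q'(x),x]$ is contained in $(a,b)$ and has no retained value. It therefore receives no observation from $U$, and by \eqref{R1} its count is at most $\Lambda n/u_j\leq\gamma_{j+1}$. The splitting point belongs to $Q'$, so restricting the grid does not change $Q'(x)$. This proves \eqref{I2} at depth $j+1$.

Finally, let $q\in Q'$ and $p=Q(q)$. Then $N(q)=N(p)+N((p,q])$, and $N((p,q])\leq\gamma_j$ by \eqref{I2}. Since $n/v_j\leq2^j/\phi$, it follows from \eqref{R2} and \eqref{DEPTH} that
$$
\Bigl|\frac n{v_j}N_V\bigl((p,q]\bigr)-N\bigl((p,q]\bigr)\Bigr|
\leq2\sqrt{\frac{\Lambda2^j\gamma_j}\phi}+\frac{\Lambda2^j}\phi\leq8\Delta+\Delta .
$$
Thus the update \eqref{UPDATE} adds at most $9\Delta+1$ to the error, which proves \eqref{I3} at depth $j+1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-SORT}]
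By Lemma \ref{L-TIME}, the algorithm ends by time $n$. The first stage holds $O(B\Lambda)$ words. At any moment at most $\Lambda+1$ calls are open, and each adds $O(B)$ values, labels and counters. The memory is therefore $O(B\Lambda)=O(\veps^{-4}\Lambda^8)$.

Let $x\in\dR$, let $p$ be the largest emitted point not exceeding $x$, and let $r(p)$ be its emitted label. We claim that
\begin{equation}
\label{EMIT}
|r(p)-N(x)|\leq e(x),\qquad\text{where }e(x)=136\veps\sqrt{\kappa(x)}+307\Lambda .
\end{equation}
The intervals of the terminal calls partition the line, and $p=Q(x)$ for the terminal call containing $x$. The definition of $d$ gives $\gamma_d\leq32\Delta$. Hence, by \eqref{I2}, \eqref{I3} and \eqref{DEFDELTA},
$$
|r(p)-N(x)|\leq3\veps\sqrt\nu+3\Lambda+\Lambda(9\Delta+1)+32\Delta\leq24\veps\sqrt\nu+4\Lambda .
$$
In a bounded band, $\nu\leq32\kappa(x)$ and \eqref{EMIT} follows. In an unbounded band, $d=0$ and $N(x)-N(p)\leq\gamma_0\leq256\Lambda$. Then $\kappa(p)\leq\kappa(x)+256\Lambda$, and \eqref{EMIT} follows from \eqref{LABEL0}.

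It remains to pass from the labels to the list. The last emitted point is $p^*=\max Q_0$. Letting $x\to\infty$ in \eqref{MESH0} gives $n-N(p^*)\leq2\Lambda$, so $|\wh N(x)-N(x)|\leq2\Lambda$ for $x\geq p^*$. For $x<p^*$,
$$
\wh N(x)=\min\Bigl(n,\max_{q\leq x}r(q)\Bigr),
$$
where $q$ runs over the emitted points. By \eqref{EMIT}, $\wh N(x)\geq N(x)-e(x)$. Conversely, let $q\leq x$ be a finite emitted point and let $s=N(x)-N(q)$. Since $\kappa(q)\leq\kappa(x)+s$, inequality \eqref{EMIT} at $q$ gives
$$
r(q)\leq N(x)-s+e(x)+136\sqrt s\leq N(x)+e(x)+68^2 .
$$
Thus $|\wh N-N|\leq e+68^2$ everywhere. Running the algorithm with $\veps/136$ in place of $\veps$ yields \eqref{SORT}.
\end{proof}

\begin{rem}
The proof never uses the positions of the windows $U$ and $V$, so the second stage may be suspended between two calls. If $\phi$ is divided by an integer $k$ and $B$ is multiplied by $k$, the error bounds are unchanged and a sweep reads at most $m/k$ observations. Then $k$ sweeps, on one stream or on several simultaneous streams, can share the last $m$ time steps and advance on demand. Their outputs can therefore be merged. This covers the two-sample Kolmogorov--Smirnov and Mann--Whitney statistics.
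\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the limit theorems}
\label{S-PL}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Lemma \ref{L-REG} and the Borel--Cantelli lemma, almost surely for $n$ large enough,
\begin{equation}
\label{ASREG}
X_1,\ldots,X_n\ \text{ is $(\Lambda_n/4)$-regular for the law of }X .
\end{equation}

\subsection{The empirical process.}

\begin{proof}[\bf Proof of Theorem \ref{T-EP}]
The records, counters and cut points of the first stage are maintained knowing only $B$, and not the horizon. One run of the first stage can therefore serve many horizons.

Let $t_i=2^{2^i}$. For $i\geq1$, generation $i$ runs the first stage on the window $(t_{i-1},t_{i+1}]$, with the parameters that Theorem \ref{T-SORT} uses for
$$
\Lambda=\Lambda_{t_{i+1}},\qquad\veps=(\log t_{i+1})^{-1/4}.
$$
Put $\eta=\veps^2/\Lambda$. The checkpoints of this generation are the terms smaller than $t_{i+1}$ of the sequence $s_0=t_i$, $s_{k+1}=s_k+\lceil\eta s_k\rceil$. For each checkpoint $s$, we sort the block $(t_{i-1},s]$ by running the second stage on a copy of the first-stage memory. This occupies at most the last $\eta s/2$ time steps up to $s$. These periods are disjoint, because $s_{k+1}-s_k\geq\eta s_{k+1}/2$.

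For $t_i\leq n<t_{i+1}$, we attach to $n$ the list of the last checkpoint $s\leq n$. A run which would exceed its memory budget is abandoned, and its list is replaced by a single observation. The same convention is used for $n<t_1$. At most two generations are active at time $n$, and $\log t_{i+1}\leq4\log n$ for each of them. The memory is thus $O(\Lambda_n^8\log n)$.

By \eqref{ASREG} and Lemma \ref{L-REG}(i), almost surely for $i$ large enough, every block of generation $i$ is $\Lambda$-regular. Fix such an $i$, let $t_i\leq n<t_{i+1}$, and let $W=(t_{i-1},s]$ be the corresponding block. Denote by $w$ its length and by $F_W$ its empirical distribution function. For $i$ large,
$$
n-w\leq\sqrt n+\eta n+1\leq2\eta n\leq n/2 .
$$
By \eqref{REG}, $w\min(F_W,1-F_W)\leq2wh+2\Lambda$. Theorem \ref{T-SORT} then gives
\begin{equation}
\label{EP1}
n|\wh F_n-F_W|\leq C\bigl(\veps\sqrt{nh}+\Lambda\bigr).
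\end{equation}
For a window $V$, let $D_V(x)=N_V((-\infty,x])-|V|F(x)$. Applying \eqref{REG} to a half-line and to its complement gives $|D_V|\leq2\sqrt{\Lambda|V|h}+\Lambda$. Consequently,
\begin{equation}
\label{EP2}
n|F_W-F_n|=\Bigl|\frac{n-w}wD_W-D_{[1,t_{i-1}]}-D_{(s,n]}\Bigr|\leq C\bigl(\sqrt{\Lambda\eta nh}+\Lambda\bigr).
\end{equation}
Since $\Lambda\eta=\veps^2$, $\veps\leq(\log n)^{-1/4}$ and $\Lambda\leq C\Lambda_n$, the sum of \eqref{EP1} and \eqref{EP2} gives \eqref{EP}.
\end{proof}

\subsection{Distortion risk measures.}
The asymptotic theory of the batch statistic $\rho_J(F_n)$ is classical \cite[Chapter 19]{SW}. We include a short argument which also gives the QSL. It rests on the following standard facts.

\begin{lem}
\label{L-HILBERT}
Let $(\xi_k)$ be i.i.d.\ centered random elements of a separable Hilbert space, with $v=\dE[\|\xi_1\|^2]<\infty$, and let $\overline\xi_n$ be their empirical mean. Then $\dE[\|\overline\xi_n\|^2]=v/n$ and, almost surely,
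$$
\|\overline\xi_n\|^2=O\Bigl(\frac{\log\log n}n\Bigr),\qquad
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\|\overline\xi_k\|^2=v .
$$
\end{lem}

\begin{proof}
The first claim follows from orthogonality, and the second is the bounded LIL in Hilbert spaces \cite[Chapter 8]{LedTal}. For the third, let $\Sigma_k=k\overline\xi_k$ and
$$
A_n=\sum_{k=1}^{n-1}\frac{\|\Sigma_k\|^2}{k(k+1)},\qquad
M_n=\sum_{k=1}^{n-1}\frac{\langle\Sigma_k,\xi_{k+1}\rangle}{k+1}.
$$
Summing the increments of $\|\Sigma_k\|^2/k$ gives
$$
\frac{\|\Sigma_n\|^2}n+A_n=\sum_{k=1}^n\frac{\|\xi_k\|^2}k+2M_n .
$$
The martingale $(M_n)$ has predictable variation at most $vA_n$, so $M_n=o(A_n)+O(1)$ a.s.\ by the strong law for martingales \cite{Duflo}. The first term on the left is $o(\log n)$. The sum on the right is $(v+o(1))\log n$, by the strong law and summation by parts. Hence $A_n/\log n\to v$ a.s., which is equivalent to the claim.
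\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-RISK}]
By $(\mathcal A_3)$, for $u,u'\in[0,1]$,
\begin{equation}
\label{MODG}
|g(u')-g(u)|\leq C|u'-u|^{1-\lambda},\qquad
|g(u')-g(u)|\leq\frac{C|u'-u|}{\min(u,1-u)^{\lambda}},
\end{equation}
the second bound being used for $0<u<1$. Both follow from $(v(1-v))^{-\lambda}\leq v^{-\lambda}+(1-v)^{-\lambda}$ and integration. Moreover $h(x)\leq C|x|^{-p}$, so the measure $\pi(dx)=h(x)^{1/2-\lambda}dx$ is finite. For any two distribution functions $G,G'$ among $F$, $F_n$ and $\wh F_n$, Fubini's theorem gives
\begin{equation}
\label{FUB}
\rho_J(G')-\rho_J(G)=\int_\dR\bigl(g(G(x))-g(G'(x))\bigr)\,dx .
\end{equation}

We first prove \eqref{EQUIV}. Where $h\geq\Lambda_n/n$, property \eqref{ASREG} gives $\min(F_n,1-F_n)\geq h/4$, and we combine \eqref{EP} with the second bound in \eqref{MODG}. Elsewhere, \eqref{EP} gives $|\wh F_n-F_n|\leq C\Lambda_n/n$, and we use the first bound. In both cases,
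$$
|g(\wh F_n)-g(F_n)|\leq\frac{Ch^{1/2-\lambda}}{\sqrt n\,(\log n)^{1/4}}+C\Bigl(\frac{\Lambda_n}n\Bigr)^{1-\lambda}.
$$
The left side vanishes outside the range of the sample, whose length is $o(n^{1/p})$ a.s. As $1/p<1/2-\lambda$, integration over this range and \eqref{FUB} yield \eqref{EQUIV}.

Assume now $(\mathcal A_4)$. We work in $L^2(\pi)$, noting that $F_n=F$ a.s.\ on $\{h=0\}$. The functions
$$
\xi_k(x)=\frac{\rI_{\{X_k\leq x\}}-F(x)}{\sqrt{h(x)}}
$$
are i.i.d.\ and centered, with $\dE[\|\xi_k\|^2]\leq\pi(\dR)$. The function $J(F)h^\lambda$ is bounded, so $\psi(X_k)=-\langle\xi_k,J(F)h^\lambda\rangle$ is centered and square integrable. For $\delta>0$, let
$$
\omega_\delta(x)=h(x)^\lambda\sup\Bigl\{\Bigl|\frac{g(u)-g(F(x))}{u-F(x)}-J(F(x))\Bigr|:\ u\in[0,1],\ 0<|u-F(x)|\leq\delta\Bigr\},
$$
and let $\omega_0=0$. These functions are uniformly bounded by \eqref{MODG}, and they tend to zero $\pi$-a.e.\ as $\delta\to0$ by $(\mathcal A_4)$. Hence $\|\omega_\delta\|\to0$. With $\delta_n=\|F_n-F\|_\infty$, identity \eqref{FUB} and the Cauchy--Schwarz inequality give
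$$
\Bigl|\rho_J(F_n)-\rho_J(F)-\frac1n\sum_{k=1}^n\psi(X_k)\Bigr|\leq\int\omega_{\delta_n}|\overline\xi_n|\,d\pi\leq\|\omega_{\delta_n}\|\,\|\overline\xi_n\| .
$$
By the Glivenko--Cantelli theorem and \eqref{EQUIV}, we arrive at
$$
\wh\rho_n-\rho_J(F)=\frac1n\sum_{k=1}^n\psi(X_k)+R_n,\qquad R_n=o\bigl(\|\overline\xi_n\|+n^{-1/2}\bigr)\quad\text{a.s.}
$$
Lemma \ref{L-HILBERT} shows that $\sqrt nR_n\to0$ in probability. It also shows that, almost surely, $R_n^2=o(n^{-1}\log\log n)$ and $\sum_{k\leq n}R_k^2=o(\log n)$. Therefore \eqref{CLT} and \eqref{LIL} follow from the classical results for the i.i.d.\ variables $\psi(X_k)$. Finally, \eqref{QSL} follows from Lemma \ref{L-HILBERT} applied to these variables, together with the Cauchy--Schwarz inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the lower bounds}
\label{S-LB}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

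\subsection{The price of sorting.}
An algorithm which writes the median early cannot control its final rank. One which writes it late has too few observations left to learn the upper half of the distribution, and must have memorized it.

\begin{proof}[\bf Proof of Theorem \ref{T-LB}]
We choose a large constant $A$, then a small constant $a$, and then $C$ large in terms of both. Note that $n\geq C^4$. Put
$$
D=\veps\sqrt n,\qquad m=\lceil AD^2\rceil,\qquad
K=\Bigl\lfloor a\min\Bigl(\frac1{\veps^4},\frac{\sqrt n}\veps\Bigr)\Bigr\rfloor,\qquad
\zeta=\frac{32KD}n ,
$$
and $t=n-m$. Then $m\leq2A\veps^2n\leq n/2$, $\zeta\leq32a\leq1/2$ and $K\veps^2\geq aC/2$.

Divide $(3/4,1]$ into $K$ equal cells. For $\omega\in\{-1,1\}^K$, let $P_\omega$ have density $1$ on $[0,3/4]$, density $1+\omega_j\zeta$ on the left half of the $j$th cell, and density $1-\omega_j\zeta$ on its right half. Let $G$ be the event that the algorithm succeeds, that the observations are distinct and that $\|F_n-F\|_\infty\leq1/10$. For $C$ large, $\dP(G)\geq0.89$ under each $P_\omega$.

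Let $k=\lceil n/2\rceil$. We have $\wh N(y_k)\geq k$ and $\wh N(x)\leq k-1$ for $x<y_k$. Hence, on $G$,
\begin{equation}
\label{MEDIAN}
|N(y_k)-k|\leq D,\qquad\text{and consequently}\qquad\tfrac14\leq y_k\leq\tfrac34 .
\end{equation}
Let $E$ be the event that $y_k$ has been written by time $t$. On $E$, given $X_1,\ldots,X_t$ and $\Xi$, the count $N(y_k)$ is a constant plus a binomial variable with parameters $m$ and $F(y_k)$. When $1/4\leq y_k\leq3/4$, the atoms of this variable are at most $c_0/\sqrt m$, where $c_0$ is an absolute constant. By \eqref{MEDIAN},
$$
\dP(G\cap E)\leq\frac{c_0(2D+1)}{\sqrt m}\leq\frac{3c_0}{\sqrt A}\leq0.01 .
$$

Let $T_j$ be the number of observations in the left half of the $j$th cell minus the number in its right half. Its mean is $8D\omega_j$ and its variance is at most $n/(4K)$, so
$$
\dP\bigl(|T_j-8D\omega_j|\geq4D\bigr)\leq\frac1{64K\veps^2}\leq0.01 .
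$$
Let $\wh T_j$ be the same difference, computed from the values written after time $t$. It is a function of $Y=(Z_t,X_{t+1},\ldots,X_n,\Xi)$. On $G\setminus E$, all the output values larger than $3/4$ are written after time $t$, and therefore $|\wh T_j-T_j|\leq4D$. Thus the sign of $\wh T_j$ equals $\omega_j$ with probability at least $4/5$.

Now draw $\omega$ uniformly. Its coordinates are independent, so Fano's inequality bounds the mutual information, in nats, from below:
$$
\mathcal I(\omega;Y)\geq\sum_{j=1}^K\mathcal I(\omega_j;Y)\geq K\Bigl(\log2+\frac15\log\frac15+\frac45\log\frac45\Bigr)\geq\frac K6 .
$$
The Kullback--Leibler divergence of $P_\omega$ from the uniform law is at most its chi-square divergence $\zeta^2/4$. As $Z_t$ takes at most $2^S$ values,
$$
\mathcal I(\omega;Y)\leq S+\frac{m\zeta^2}4\leq S+512AK^2\veps^4\leq S+512AaK\leq S+\frac K{12}.
$$
We conclude that $S\geq K/12$, which proves \eqref{LB}.
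\end{proof}

\subsection{Coherent risk measures.}
The last proof is a counting argument in the manner of Shannon. At a given resolution, there are far more coherent risk measures than small-memory algorithms.

\begin{proof}[\bf Proof of Theorem \ref{T-COH}]
Let $j\geq1$ and $K=2^j$. By the Gilbert--Varshamov bound, $\{0,1\}^{K/2}$ contains at least $e^{K/16}$ words at mutual Hamming distance at least $K/8$. Appending its complement to each word gives a set $\Omega_j\subset\{0,1\}^K$ of words of weight $K/2$, at mutual distance at least $K/4$.

For $\omega\in\Omega_j$, let $q_\omega$ be equal to $(i-\frac12-\frac{\omega_i}4)/K$ on the left half of $((i-1)/K,i/K]$, and to $(i-\frac12+\frac{\omega_i}4)/K$ on its right half. This is the quantile function of a distribution $F_\omega$ with mean $1/2$, supported by multiples of $1/(4K)$ in $(0,1)$. In $L^2(0,1)$, the number $b=2\|q_\omega\|^2\geq5/8$ does not depend on $\omega$, and
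$$
\|q_\omega-q_{\omega'}\|^2\geq\delta_j=\frac1{64K^2}\qquad\text{for }\omega\neq\omega' .
$$
The map $F\mapsto2\langle q_\omega,F^{-1}\rangle$ is a spectral risk measure whose weight is bounded by $2$. Its value at $F_{\omega'}$ is $b-\|q_\omega-q_{\omega'}\|^2$.

For $A_j\subset\Omega_j$, let $\rho_j$ be the maximum of the mean and of these risk measures over $\omega\in A_j$. For $\omega\in\Omega_j$, we then have
\begin{equation}
\label{GAP}
\rho_j(F_\omega)=b\ \text{ if }\omega\in A_j,\qquad\rho_j(F_\omega)\leq b-\delta_j\ \text{ otherwise.}
\end{equation}
Choose the subsets $A_j$ uniformly and independently, and set $\rho=\sum_jw_j\rho_j$ with $w_j=1/(j(j+1))$. Maxima and convex combinations preserve coherence, law invariance and the Lipschitz bound of the statement.

Fix $j$, and let $S_j=\lfloor K/100\rfloor$ and $e_j=w_j\delta_j/8$. Say that $j$ is \emph{easy} if some $S_j$-bit algorithm with $n\leq2^{S_j}$ estimates $\rho(F_\omega)$ within $e_j$, with probability at least $2/3$, for every $\omega\in\Omega_j$. In that case we can fix the seed, project the estimate on $[0,1]$ and round it down to a multiple of $e_j$. We obtain a deterministic algorithm whose error is at most $2e_j$ with probability at least $2/3$, on average over $\omega$. On the relevant alphabet, which has at most $4K$ letters, such an algorithm is described by $n$, its transition tables and its output table. The number of these descriptions is at most $\exp(C4^{S_j}K^2)$.

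Fix one description and condition on the sets $A_i$, $i\neq j$. Let $p_\omega$ be the probability under $F_\omega$ that
$$
\wh\rho>\sum_{i\neq j}w_i\rho_i(F_\omega)+w_j(b-\delta_j/2).
$$
It does not depend on $A_j$. By \eqref{GAP}, the probability of an error at most $2e_j$ is bounded by $p_\omega$ if $\omega\in A_j$, and by $1-p_\omega$ otherwise. As $\omega$ varies, these bounds are independent random variables in $[0,1]$ with mean $1/2$. By Hoeffding's inequality, their average reaches $2/3$ with probability at most $\exp(-|\Omega_j|/18)$. Consequently,
$$
\dP(j\text{ is easy})\leq\exp\bigl(C2^{K/50}K^2-e^{K/16}/18\bigr),
$$
which is summable in $j$. We may therefore fix the sets $A_j$ in such a way that only finitely many $j$ are easy.

Given $S$ large, choose $j$ such that $100S\leq2^j<200S$. Then $S\leq S_j$ and $e_j\geq c(S\log S)^{-2}$, which proves the first assertion. The second follows by applying it to $\max(S,\lceil\log_2n\rceil)$.
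\end{proof}

\end{document}
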